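# Sharp Loss Bounds for Auctions with Bounded Communication

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, to leading order, the worst-case cost of limiting every bidder in a single-item auction to $k$ messages. Blumrosen, Nisan and Segal proved that the loss is $O(1/k^2)$ for a fixed number of bidders with bounded values, with a constant exponential in the number of bidders. We show that the worst-case fraction of the welfare that is lost, over any number of bidders and all independent distributions, is $(\pi^2/24+o(1))/k^2$. For values in $[0,1]$, the worst-case additive loss is $(1/6+o(1))/k^2$. The same constants govern the seller's profit, without a regularity assumption. They are attained by deterministic dominant-strategy auctions, and no mechanism improves on them. We also find the leading constant for any given number of identically distributed bidders, and the joint dependence on both parameters for uniform values.

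## 1. Introduction

An auction that accepts only a few distinct bids will sometimes choose the wrong winner. Blumrosen, Nisan, and Segal (2007), henceforth BNS, showed that this costs little. With $n$ bidders, independent values in $[0,1]$, and $k>2n$ possible bids each, they obtain an expected welfare loss of at most $2^n\cdot 4n^2/k^2$. They also show that the order $1/k^2$ is necessary for each fixed $n$.

This bound says little about auctions with many participants. It does not guarantee a fraction of the optimum, and it does not identify the true constant. This paper settles these three points. All our mechanisms are *priority games*, in which the highest bid wins and ties follow a fixed order. When the seller may prefer to keep the item, we add one bid that never wins.

Our results are as follows.

- **The worst-case constants are $\pi^2/24$ and $1/6$.** The worst-case relative loss, over all $n$ and all independent distributions, is $(\pi^2/24+o(1))/k^2$. The worst-case additive loss on $[0,1]$ is $(1/6+o(1))/k^2$. For $n$ identically distributed bidders, both constants are multiplied by exactly $(1-1/n)^2$. This is our main result (Theorems 3.4 and 4.2).

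- **A few bits suffice in any market.** For every $k$ and $n$, some priority game obtains a fraction $\cos^2(\pi/2k)$ of the optimal welfare (Theorem 3.3).

- **Each symmetric market has an explicit constant.** If the values are identically distributed with a continuous positive density $f$ on $[0,1]$, the optimal loss is asymptotic to $\frac{(n-1)^2}{24k^2}\big(\int (f^2F^{n-2})^{1/3}\big)^3$ (Theorem 4.3). For uniform values this holds uniformly in $n$, and the loss is $\Theta(1/(nk^2))$ (Theorem 4.4). BNS left such a joint analysis in $n$ and $k$ open.

- **Profit behaves like welfare.** The worst-case constants are the same for profit, and regularity is not needed (Theorem 5.1).

**Example 1.** *Give each bidder two bits. Place three common thresholds at the quantiles $\sin^2(j\pi/8)\approx 0.146,\ 0.5,\ 0.854$ of the highest value, and let each bidder report her interval. By Theorem 3.3 this obtains more than 85% of the optimal welfare, however many bidders there are. Three bits give more than 96%, and four bits more than 99%. With 100 bidders, the bound of BNS exceeds the whole range of values even at 50 bits per bidder.*

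The closest work after BNS is by Blumrosen and Feldman (2013), who extend the rate $O(1/k^2)$ to general single-parameter problems, and by Kos (2012), who characterizes the optimal auctions for identically distributed bidders. The quadratic rate goes back to Wilson (1989). Morgenstern and Roughgarden (2015) show that $O(1/\varepsilon+\log_{1+\varepsilon}H)$ bid levels give a fraction $1-\varepsilon$ of the optimal revenue for values in $[1,H]$. We use the same auction format with $O(1/\sqrt\varepsilon)$ levels, independently of $H$. For $k=2$ and many identically distributed bidders, Hoefer and Schewior (2023) show that the optimal ratio is the prophet constant $0.745\ldots$ Alaei, Makhdoumi, Malekian, and Niazadeh (2022) state a ratio of $1-e^{-k}$ for descending auctions with $k$ prices. That rate cannot hold for all distributions: such an auction has $k+1$ bids, so two uniform bidders already lose $\Omega(1/k^2)$ by the lower bounds of BNS.

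We borrow several ideas. Setting a threshold at a quantile of the maximum is due to Samuel-Cahn (1984), whose median rule is the case $k=2$ of Theorem 3.3. Correa, Saona, and Ziliotto (2021) use many such quantiles and compare tail probabilities, as we do. Nonlinear rescaling, random shifts and the cube-root law come from quantization theory (Gray & Neuhoff, 1998). That theory was applied to pricing by Bergemann, Yeh, and Zhang (2021), and to selecting a maximum by Ren, Boyle, Ku, Weber, and Walsh (2014). Interleaved thresholds already appear in the two-bidder optimum of BNS.

Section 2 gives the model. Section 3 constructs the mechanisms, and Section 4 shows that their losses are asymptotically optimal. Section 5 treats profit.

## 2. The Model

### 2.1 Bidders and Mechanisms

There are $n\ge2$ risk-neutral bidders. Their values $v_i\ge0$ are independent, with finite means and distribution functions $F_i$. Atoms and unbounded supports are allowed. We write $v^*=\max_i v_i$ and $G=\prod_iF_i$. The seller's value is $0$ until Section 5.

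In a *$k$-bid mechanism*, the bidders simultaneously send one of at most $k$ bids each. The bids determine the allocation and the payments, possibly at random.

**Definition 1** (BNS). *A priority game has bids in $\{0,\dots,k-1\}$ and awards the item to the highest bid, breaking ties by a fixed order of the bidders. In a modified priority game, the seller keeps the item if all bids are $0$.*

Any nondecreasing strategies can be implemented in either kind of game. Offer each bidder only the bids that her strategy uses, and charge the winner the infimum of the values with which she would still win. Given the other bids, each bidder then faces a fixed price. She wins if her value is above it and loses if her value is below it. The strategies are therefore dominant and ex-post individually rational. All games below use these payments.

### 2.2 Measures of Loss

Let $\mathrm{OPT}=E[v^*]$. The *loss* of a mechanism with given strategies is $\mathrm{OPT}$ minus the expected value of the party who gets the item.

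**Definition 2.** *$\Lambda_k$ is the infimum of the loss over all $k$-bid mechanisms and all strategies, whether or not they form an equilibrium.*

Put $\sigma=1-1/n$ if the values are identically distributed, and $\sigma=1$ otherwise. Let
$$\rho=(1-1/n)\,\sigma,\qquad\text{so that }\tfrac14\le\rho<1 .$$

## 3. Priority Games for Any Number of Bidders

We first change coordinates so that the highest value is uniformly distributed. We then analyze common thresholds, which give a simple bound for every $k$, and staggered thresholds, which give the sharp constants.

### 3.1 From Values to Ranks

Draw $\xi_1,\dots,\xi_n$ independently and uniformly from $[0,1]$. Their only purpose is to split atoms. The *rank* of bidder $i$ is $q_i=T(v_i,\xi_i)$, where
$$T(v,\xi)=\prod_j\big[(1-\xi)F_j(v-)+\xi F_j(v)\big]\in[G(v-),G(v)].$$
For continuous distributions, $q_i=G(v_i)$.

The function $T$ is the distribution function of the lexicographically largest pair $(v_j,\xi_j)$, and this pair has no atoms. Hence $q^*=\max_iq_i$ is uniform on $[0,1]$. The ranks are independent, so their distribution functions $R_j$ satisfy
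$$\prod_jR_j(q)=q\qquad(0\le q\le1).\tag{1}$$
In particular, no rank has an atom in $(0,1]$. The bidder with the highest rank is thus almost surely unique, and we call her the *leader*.

Consider a rule that selects a winner $W$ from the ranks, possibly at random. Define
$$\mathrm{err}(q)=\Pr[q_W\le q<q^*].$$

**Lemma 3.1.** *For every $t$, $\Pr[v_W\le t<v^*]\le \mathrm{err}(G(t))$. If $\mathrm{err}(q)\le\varepsilon(1-q)$ for all $q$, the loss is at most $\varepsilon\,\mathrm{OPT}$. If $\mathrm{err}(q)\le\varepsilon$ for all $q$ and the values lie in $[0,1]$, the loss is at most $\varepsilon$.*

*Proof.* If $v_W\le t<v^*$, then $q_W\le G(t)\le q^*$, and the last inequality is almost surely strict. The other statements follow because the loss is $\int_0^\infty\Pr[v_W\le t<v^*]\,dt$ and $\mathrm{OPT}=\int_0^\infty(1-G(t))\,dt$. □

Each rule below becomes a deterministic priority game with nondecreasing strategies once its auxiliary randomness, including the $\xi_i$, is fixed. Some realization has at most the average loss. It therefore suffices to analyze the random rule.

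The next lemma is what makes our bounds independent of $n$.

**Lemma 3.2.** *Let $0<a\le q\le r$. Condition on bidder $i$ being the leader, with rank $r$. The probability that some other bidder has rank in $(a,q]$ is at most $1-a/q$. The expected number of such bidders is at most $\sigma\ln(q/a)$.*

*Proof.* The other ranks remain independent. Bidder $j$ falls in $(a,q]$ with probability
$$p_j=\frac{R_j(q)-R_j(a)}{R_j(r)}\le1-\frac{R_j(a)}{R_j(q)}\le\ln\frac{R_j(q)}{R_j(a)}.$$
By (1), $\prod_{j\ne i}(1-p_j)\ge a/q$ and $\sum_{j\ne i}p_j\le\ln(q/a)$. For identical distributions, each of the $n-1$ logarithms equals $\frac1n\ln(q/a)$. □

### 3.2 Common Thresholds

**Theorem 3.3.** *For all $n$, $k$ and distributions, some $k$-bid priority game has welfare at least $\cos^2(\pi/2k)\cdot\mathrm{OPT}$. If the values lie in $[0,1]$, some $k$-bid priority game has loss at most $1/k^2$.*

*Proof.* Fix $0=c_0<\dots<c_k=1$. A bidder with rank in $(c_j,c_{j+1}]$ bids $j$, and a bidder with rank $0$ bids $0$.

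Let $a=c_j\le q<c_{j+1}=b$. The event $q_W\le q<q^*$ requires $q^*\in(q,b]$. If $a>0$, it also requires a second bidder with rank in $(a,q]$. Thus $\mathrm{err}(0)\le c_1$, and for $q>0$ Lemma 3.2 gives
$$\mathrm{err}(q)\le\frac{(b-q)(q-a)}q=a+b-q-\frac{ab}q\le(\sqrt b-\sqrt a)^2 .$$
The choice $c_j=(j/k)^2$ proves the additive bound. Also, by the Cauchy–Schwarz inequality,
$$\frac{\mathrm{err}(q)}{1-q}\le1-\frac{ab}{q}-\frac{(1-a)(1-b)}{1-q}\le1-\Big(\sqrt{ab}+\sqrt{(1-a)(1-b)}\Big)^2 .$$
For $c_j=\sin^2(j\pi/2k)$, the right side is $\sin^2(\pi/2k)$. Lemma 3.1 completes the proof. □

### 3.3 Staggered Thresholds

Shifting the bidders' thresholds relative to one another lets the priority order carry information. For large $k$, this improves both bounds by a factor of six or more.

**Theorem 3.4.** *Let $k\ge20$ and $K=k-3\ln k-9$. For all $n$ and all distributions, some $k$-bid priority game has loss at most*
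$$\frac{\pi^2\rho}{24K^2}\cdot\mathrm{OPT}.$$
*If the values lie in $[0,1]$, some $k$-bid priority game has loss at most $\rho/(6K^2)$.*

We first analyze a game built on an arbitrary scale, and then choose two scales.

**Definition 3.** *A scale is a strictly increasing $C^1$ function $\Psi:[0,L]\to(0,1]$, where $L\ge3$ is an integer. The staggered game on $\Psi$ is defined as follows.*

- *The position of bidder $i$ is $x_i=\Psi^{-1}(q_i)$. We set $x_i=0$ if $q_i<\Psi(0)$, and $x_i=L$ if $q_i>\Psi(L)$.*
- *Draw $U$ uniformly from $[0,1)$. Assign the numbers $\frac Un,\frac{U+1}n,\dots,\frac{U+n-1}n$ to the bidders in uniformly random order. Call bidder $i$'s number her offset $\theta_i$.*
- *Bidder $i$ bids $b_i=\lceil x_i-\theta_i\rceil\in\{0,\dots,L\}$. The highest bid wins, and ties go to the larger offset.*

The game uses $L+1$ bids. The winner maximizes the *score* $Y_i=b_i+\theta_i$, which is the least point of $\theta_i+\mathbb Z$ that is at least $x_i$. Since $x_i\le Y_i<x_i+1$, the leader's position $x^*$ satisfies
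$$x^*<x_W+1.\tag{2}$$

**Lemma 3.5.** *In the staggered game on $\Psi$:*

*(a) If $q\le\Psi(1)$, then $\mathrm{err}(q)\le\Psi(2)\,(1-q)$.*

*(b) If $q\ge\Psi(L-1)$, then $\mathrm{err}(q)\le(1-\Psi(L-2))\,(1-q)$.*

*(c) If $1\le s\le L-1$, or if $\Psi(L)=1$ and $1\le s<L$, then*
$$\mathrm{err}(\Psi(s))\le\frac{\rho}{24}\,\gamma(s)\lambda(s),\quad\text{where}\quad\gamma(s)=\max_{[s,\min(s+1,L)]}\Psi',\qquad\lambda(s)=\max_{[s-1,s]}\frac{\Psi'}{\Psi}.$$

*Proof.* (a) If $q_W\le q<q^*$, then $x_W\le1$, so $q^*<\Psi(2)$ by (2). Hence $\mathrm{err}(q)\le\Psi(2)-q\le\Psi(2)(1-q)$.

(b) If $q_W\le q<q^*$, then by (2) the winner is a non-leader with rank above $\Psi(L-2)$. Given the leader and her rank, Lemma 3.2 bounds the probability that such a bidder exists by $1-\Psi(L-2)$. Multiply by $\Pr[q^*>q]=1-q$.

(c) By (2), the event $q_W\le\Psi(s)<q^*$ requires $q^*=\Psi(s+u)$ with $0<u<1$ and $s+u\le L$. On this range, $u$ has density $\Psi'(s+u)\le\gamma(s)$. Condition on $u$ and on the identity $i$ of the leader.

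For $j\neq i$, put
$$N=Y_i-x_i,\qquad\delta_j=(\theta_j-\theta_i)\bmod1,\qquad D_j=1-N-\delta_j<1 .$$
Given all the ranks, $N$ is uniform on $[0,1)$, $\delta_j$ is uniform on $\{\frac1n,\dots,\frac{n-1}n\}$, and the two are independent. So each $D_j$ is independent of the ranks, and all the $D_j$ have the law of one random variable $D$.

The largest point of $\theta_j+\mathbb Z$ below $Y_i$ is $Y_i+\delta_j-1=s+u-D_j$. Bidder $j$ outscores $i$ only if $x_j$ exceeds this point. If she also has rank at most $\Psi(s)$, then
$$q_j\in\big(\Psi(s-(D_j-u)^+),\ \Psi(s)\big].$$
Take a union bound over $j$. In each term we may replace $D_j$ by the same independent variable $D$. By Lemma 3.2, the conditional probability of an error is then at most
$$\sigma\,E\left[\ln\frac{\Psi(s)}{\Psi(s-(D-u)^+)}\right]\le\sigma\lambda(s)\,E[(D-u)^+].$$
Integrating over $u$ gives $\mathrm{err}(\Psi(s))\le\sigma\gamma(s)\lambda(s)\,E[(D^+)^2]/2$. Finally,
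$$\frac{E[(D^+)^2]}2=\frac1{n-1}\sum_{d=1}^{n-1}\frac{(1-d/n)^3}{6}=\frac{n-1}{24n}.\qquad\square$$

Part (c) suggests making $\Psi'^2/\Psi$ constant for the additive bound, and proportional to $1-\Psi$ for the relative bound. The solutions are a square and a squared sine. We slow them down near the ends of the range, at a cost of $O(\log k)$ bids.

*Proof of Theorem 3.4.* Let $L=k-1$. Throughout, $y\in[s-1,s]$ and $x\in[s,\min(s+1,L)]$.

**The additive bound.** Define $h(x)>0$ by
$$h+2\ln h=x-2+\tfrac15-2\ln5 .$$
Then $h(2)=1/5$ and $h'=h/(h+2)<1$. Let $H=h(L)$. We have $H<k$ and $H+2\ln H>k-7$, so $H\ge K$. Take $\Psi=h^2/H^2$, so that $\Psi(L)=1$.

Since $h(x)\le h(y)+2$,
$$\Psi'(x)\,\frac{\Psi'(y)}{\Psi(y)}\le\frac{2h(x)}{H^2}\cdot\frac2{h(y)+2}\le\frac4{H^2}.$$
Lemma 3.5(c) gives $\mathrm{err}(q)\le\rho/(6H^2)$ for $q\ge\Psi(1)$. For smaller $q$, part (a) gives $\mathrm{err}(q)\le1/(25H^2)\le\rho/(6H^2)$. Now apply Lemma 3.1.

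**The relative bound.** Let $M=2K/\pi>1$ and $\eta=\arcsin\frac1{5M}$. The function
$$\chi(\alpha)=M\alpha+2\ln\sin\alpha-\ln\cos\alpha$$
is an increasing bijection from $(0,\pi/2)$ onto $\mathbb R$. Define $A(x)=\chi^{-1}(\chi(\eta)+x-2)$ and take $\Psi=\sin^2A$. Then
$$A'=\frac1{M+2\cot A+\tan A}\le\frac1M .$$

We first treat the two ends. We have $A(2)=\eta$. Also,
$$\chi(\tfrac\pi2-\eta)-\chi(\eta)\le K+3\ln\cot\eta\le K+3\ln\frac{10K}\pi\le K+3\ln k+4=L-4,$$
so $A(L-2)\ge\frac\pi2-\eta$. Hence $\Psi(2)$ and $1-\Psi(L-2)$ are both at most $1/(25M^2)\le\rho/(6M^2)$.

Now let $1\le s\le L-1$, and write $\alpha=A(y)$, $\zeta=A(s)$, $\beta=A(x)$. Thus $\alpha\le\zeta\le\beta$. Sine and cosine are concave on $(0,\pi/2)$, so
$$\sin\beta\le\sin\alpha+\tfrac2M\cos\alpha,\qquad\cos\alpha\le\cos\zeta+\tfrac1M\sin\zeta .$$
Together with the formula for $A'$, these give
$$\frac{\sin\beta}{\sin\alpha}A'(y)\le\frac1M,\qquad A'(x)\cos\alpha\le\frac{\cos\zeta}M .$$
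Therefore
$$\Psi'(x)\frac{\Psi'(y)}{\Psi(y)}=4\cos\beta\cdot\frac{\sin\beta}{\sin\alpha}A'(y)\cdot A'(x)\cos\alpha\le\frac{4\cos^2\zeta}{M^2}=\frac{4(1-\Psi(s))}{M^2}.$$
The three parts of Lemma 3.5 now give $\mathrm{err}(q)\le\frac{\rho}{6M^2}(1-q)$ for every $q$. Since $\frac\rho{6M^2}=\frac{\pi^2\rho}{24K^2}$, Lemma 3.1 completes the proof. □

## 4. Exact Asymptotics of the Welfare Loss

### 4.1 A Lower Bound for All Mechanisms

The lower bound counts only mistakes between the two highest bidders. An identity for squares lets us sum these mistakes over all pairs, without knowing how the thresholds interleave.

**Theorem 4.1.** *Let the values be identically distributed, with distribution $F$ and density $f$. Let $I_1,\dots,I_m$ be bounded intervals with disjoint interiors, and put $w_r=(\inf_{I_r}f^2)(\inf_{I_r}F^{n-2})$. Then*
$$\Lambda_k\ge\frac{(n-1)^2}{24(k+m-1)^2}\Big(\sum_{r=1}^m w_r^{1/3}|I_r|\Big)^3 .$$

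*Proof.* We start with the reduction in Claims 3.2 and 3.3 of BNS. Fix any shared randomness. Given the other strategies, the expected welfare from each bid of bidder $i$ is affine in $v_i$. Choosing the best bid therefore divides her values into at most $k$ intervals. Make this replacement for each bidder in turn. Then award the item to the highest conditional expected value, breaking ties by index. None of these steps lowers the welfare.

For each pair $i,j$, their two bids now determine which of them is preferred, and the other cannot win. Let $\ell_{ij}(v_i,v_j)$ be $\max(v_i,v_j)$ minus the value of the preferred one. When $i$ and $j$ hold the two highest values, the realized loss is at least $\ell_{ij}$. The expected loss is thus at least
$$\sum_rw_rS_r,\qquad S_r=\sum_{i<j}\iint_{I_r^2}\ell_{ij}(x,y)\,dx\,dy .$$

Fix $r$ and translate $I_r$ to $[0,d]$. The thresholds of each bidder cut it into cells. Let $N_r$ be the total number of cells over all bidders. Let $z_i(x)$ be the midpoint of bidder $i$'s cell containing $x$, and define
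$$e_i(t)=\big|\{x\in[0,d]:z_i(x)\le t\}\big|-t .$$
On a cell $[a,a+h]$, $e_i(t)$ equals $a-t$ before the midpoint and $a+h-t$ after it. Over this cell, $\int e_i^2=h^3/12$ and $\int te_i=h^3/24$.

On a product of two cells the preferred bidder is constant, and her average value is at most the larger midpoint. Hence
$$\begin{aligned}\iint\ell_{ij}&\ge\iint\big[\max(x,y)-\max(z_i(x),z_j(y))\big]\,dx\,dy\\&=\int_0^d\big[(t+e_i)(t+e_j)-t^2\big]\,dt=\frac12\int_0^d(e_i+e_j)^2\,dt .\end{aligned}$$
Summing over pairs gives
$$S_r\ge\frac{n-2}2\sum_i\int e_i^2+\frac12\int\Big(\sum_ie_i\Big)^2 .\tag{3}$$

The $N_r$ cells have total length $nd$. By convexity, $\sum_i\int e_i^2\ge n^3d^3/(12N_r^2)$.

The function $\sum_ie_i$ vanishes at $0$ and $d$, so we may regard it as a function on a circle of length $d$. It has at most $N_r$ jumps and has slope $-n$ between them. On an arc of length $h$ between jumps, its square integrates to at least $n^2h^3/12$. By convexity again, $\int(\sum_ie_i)^2\ge n^2d^3/(12N_r^2)$.

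Substituting in (3),
$$S_r\ge\frac{n^2(n-1)^2|I_r|^3}{24N_r^2}.$$
Finally, $\sum_rN_r\le n(k+m-1)$. Hölder's inequality $\sum_r a_r^3/N_r^2\ge(\sum_ra_r)^3/(\sum_rN_r)^2$, with $a_r=w_r^{1/3}|I_r|$, completes the proof. □

Write $\omega=f^2F^{n-2}$. Since $G=F^n$, we have $\omega=G'^2/(n^2G)$. Suppose that $f$ is continuous on a compact interval $J$. Fix a partition of $J$, let $k\to\infty$, and then refine the partition. This gives
$$\liminf_{k\to\infty}k^2\Lambda_k\ge\frac{(n-1)^2}{24}\Big(\int_J\omega^{1/3}\Big)^3.\tag{4}$$

### 4.2 The Worst-Case Constants

We can now state the main result.

**Theorem 4.2.** *Taking suprema over all $n$ and all independent distributions with $\mathrm{OPT}>0$,*
$$\lim_{k\to\infty}k^2\sup\frac{\Lambda_k}{\mathrm{OPT}}=\frac{\pi^2}{24},\qquad\qquad\lim_{k\to\infty}k^2\sup_{\text{values in }[0,1]}\Lambda_k=\frac16 .$$
*If the suprema are restricted to a fixed number $n$ of identically distributed bidders, both limits are multiplied by $(1-1/n)^2$. In all cases, the limits are attained by deterministic priority games with dominant strategies and ex-post individual rationality.*

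*Proof.* Theorem 3.4 gives all the upper bounds. It suffices to prove the lower bounds for $n$ identically distributed bidders, since $n$ may then be taken arbitrarily large.

For the additive bound, take $F=G^{1/n}$ with $G(t)=t^2$ on $[0,1]$. Then $\omega=4/n^2$. Letting $J$ exhaust $(0,1]$ in (4) gives $\liminf k^2\Lambda_k\ge(1-1/n)^2/6$.

For the relative bound, fix $B>0$ and take $F=G^{1/n}$ with
$$G(t)=\frac{t^2}{c\,(1+t^2)}\ \text{ on }[0,B],\qquad c=\frac{B^2}{1+B^2}.$$
Then $\omega\ge4/(n^2(1+t^2)^3)$, and $\mathrm{OPT}\le\int_0^B\frac{dt}{1+t^2}=\arctan B$. Letting $J$ exhaust $(0,B]$ in (4),
$$\liminf_{k\to\infty}\frac{k^2\Lambda_k}{\mathrm{OPT}}\ge\Big(1-\frac1n\Big)^2\frac{(\arctan B)^2}6 .$$
Now let $B\to\infty$. □

### 4.3 The Constant for a Given Distribution

With identically distributed bidders, staggered games are also asymptotically optimal distribution by distribution.

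**Theorem 4.3.** *Fix $n$, and let the values be identically distributed with a continuous positive density on $[0,1]$. Then*
$$\lim_{k\to\infty}k^2\Lambda_k=\frac{(n-1)^2}{24}\Big(\int_0^1\big(f^2F^{n-2}\big)^{1/3}\Big)^3 .$$

*Proof.* The lower bound is (4). For the upper bound, fix $\varepsilon>0$. Let $\mu$ be the probability density on $[0,1]$ proportional to $\omega^{1/3}+\varepsilon$, and let $\tau$ be its quantile function. Use the scale $\Psi(x)=G(\tau(\frac{x+1}k))$ on $[0,k-1]$.

The functions $f$ and $\tau'$ are bounded above and away from $0$. Hence for $s\ge1$ we have $\gamma(s)=O(s/k^2)$ and $\lambda(s)=O(1/s)$. Also $\Psi(2)=O(1/k^2)$. By Lemma 3.5, $k^2\,\mathrm{err}(G(t))$ is bounded uniformly in $k$ and $t$.

For fixed $t\in(0,1)$, define $s$ by $\Psi(s)=G(t)$. By continuity,
$$k^2\gamma(s)\lambda(s)\to\frac{G'(t)^2}{G(t)\mu(t)^2}=\frac{n^2\omega(t)}{\mu(t)^2}.$$
Lemmas 3.1 and 3.5(c) and dominated convergence give
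$$\limsup k^2\Lambda_k\le\frac{(n-1)^2}{24}\int_0^1\frac{\omega}{\mu^2}\le\frac{(n-1)^2}{24}\Big(\varepsilon+\int_0^1\omega^{1/3}\Big)^3 .$$
Let $\varepsilon\to0$. □

*Remark 1.* If all bidders use the same thresholds, the functions $e_i$ in (3) coincide. The proof of Theorem 4.1 then gives $2n(n-1)$ in place of $(n-1)^2$. So common thresholds asymptotically lose at least $2n/(n-1)$ times the optimal loss. For $n=2$, this is the factor $4$ that BNS found for uniform values.

### 4.4 Growing Numbers of Bids and Bidders

For uniform values, the formula remains valid however fast $n$ grows with $k$.

**Theorem 4.4.** *For values uniform on $[0,1]$ and all $n,k\ge2$, we have $\Lambda_k=\Theta(1/(nk^2))$ and*
$$\Lambda_k=\frac{9(n-1)^2}{8(n+1)^3}\cdot\frac1{k^2}\Big(1+O\Big(\frac{\log k}{\sqrt k}\Big)\Big).$$
*All implied constants are absolute.*

The proof is in Appendix A. For $n=2$ the leading term is $1/(24k^2)$, which agrees with the exact value $1/(6(2k-1)^2)$ found by BNS.

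## 5. The Profit Loss

We now work in the setting of Myerson (1981). Each value has a continuous positive density on a compact interval, and the seller values the item at $v_0\ge0$. Her profit is the total payment, plus $v_0$ if she keeps the item.

Let $\varphi_i(v)=v-(1-F_i(v))/f_i(v)$ be the virtual valuation. Let $\bar\varphi_i$ be its ironed version, which is nondecreasing and at most $\max\varphi_i$. We use three facts from Myerson's paper.

1. In an interim individually rational Bayesian-Nash equilibrium with winning probabilities $a_i$, the expected profit is at most $v_0+\sum_iE[a_i(\varphi_i(v_i)-v_0)]$. Equality holds if the lowest types have zero utility.
2. If bidder $i$'s interim winning probability is a nondecreasing function of $\bar\varphi_i(v_i)$, then $E[a_i\varphi_i(v_i)]=E[a_i\bar\varphi_i(v_i)]$.
3. The optimal profit with unrestricted communication is $\Pi=v_0+E[\max_i(\bar\varphi_i(v_i)-v_0)^+]$.

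The *profit loss* of such an equilibrium is $\Pi$ minus its expected profit. As in BNS, we reduce profit to welfare through virtual valuations.

**Theorem 5.1.** *The loss bounds of Theorems 3.3 and 3.4 hold for profit, with $\Pi$ in place of $\mathrm{OPT}$, using a modified priority game with $k+1$ bids. Moreover, all the limits in Theorem 4.2 hold for the least profit loss of a $k$-bid mechanism. The lower bounds hold already for regular distributions and $v_0=0$.*

*Proof.* Put $\tilde v_i=(\bar\varphi_i(v_i)-v_0)^+$. These variables are independent and nonnegative. They lie in $[0,1]$ if the values do, and they are identically distributed if the values are. Take the deterministic $k$-bid priority game that Theorem 3.3 or 3.4 provides for them.

Let bidders with $\tilde v_i=0$ bid $0$, and raise every other bid by one. The seller keeps the item if all bids are $0$. A former winner with $\tilde v_i>0$ still wins, so the selected $\tilde v$ does not decrease.

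Each bid is a nondecreasing function of $\bar\varphi_i(v_i)$, and only bidders with $\tilde v_i>0$ win. The payments of Section 2.1 give the lowest types zero utility. By facts 1 and 2, the profit is $v_0$ plus the expected selected $\tilde v$. Since $E[\max_i\tilde v_i]=\Pi-v_0\le\Pi$, the upper bounds follow. The extra bid does not affect the limits.

For the lower bounds, let $v_0=0$, and let $Q$ be the quantile function of either distribution $F$ in the proof of Theorem 4.2. Thus
$$Q(u)=u^{n/2}\qquad\text{or}\qquad Q(u)=\sqrt{cu^n/(1-cu^n)} .$$
In both cases $Q$ is $C^1$ on $[0,1]$, with $Q'>0$ on $(0,1]$. Define
$$V(u)=\int_0^1Q(u+(1-u)y)\,dy ,$$
and let $v_i=V(u_i)$ with independent uniform $u_i$. The derivative $V'$ is continuous and positive on $[0,1]$, so $v_i$ has a continuous positive density on a compact interval. In the first case, this interval lies in $[0,1]$.

Since $(1-u)V(u)=\int_u^1Q$, the virtual valuation is $V(u)-(1-u)V'(u)=Q(u)$. So the distribution is regular, and the virtual valuations have distribution $F$. By fact 1, the profit of a $k$-bid mechanism is at most the welfare of a $k$-bid mechanism for values drawn from $F$. By fact 3, $\Pi$ equals $\mathrm{OPT}$ for $F$. The lower bounds of Theorem 4.2 therefore carry over. □

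*Remark 2.* The same construction with $\tilde v_i=(v_i-v_0)^+$ extends Theorems 3.3 and 3.4 to welfare with any seller's value $v_0\ge0$, at the cost of one bid.

## 6. Future Work

For a fixed number $n$ of bidders with different distributions, our results place the worst-case constants between $(1-1/n)^2$ and $1-1/n$ times the universal ones. Their exact values remain open. We have also not described the exactly optimal mechanism for such bidders at a finite $k$.

Another question is whether the $O(\log k)$ bids spent at the ends of the scale in Theorem 3.4 can be reduced to a constant. Finally, it would be interesting to find the corresponding constants for several identical items and for sequential bidding.

## Appendix A. Proof of Theorem 4.4

Put $a=3/(n+1)\le1$ and $p=an=3-a\in[2,3)$. Let
$$C_n=\frac{9(n-1)^2}{8(n+1)^3}=\frac{(n-1)^2a^3}{24}=\frac{\rho\,ap^2}{24}.$$
Note that $C_n=\Theta(1/n)$.

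**Lower bound.** Apply Theorem 4.1 with $I_r=[t_{r-1},t_r]$, where $t_r=(r/m)^a$. For $r\ge2$,
$$w_r^{1/3}|I_r|\ge\Big(\frac{t_{r-1}}{t_r}\Big)^{\frac{n-2}3}\int_{I_r}t^{\frac{n-2}3}\,dt=\Big(1-\frac1r\Big)^{\frac{n-2}{n+1}}\frac am\ge\Big(1-\frac1r\Big)\frac am .$$
The final bound is trivial for $r=1$. Hence
$$\Lambda_k\ge\frac{C_n}{(k+m-1)^2}\Big(1-\frac1m\sum_{r=1}^m\frac1r\Big)^3 .$$
Taking $m=2$ gives $\Omega(1/(nk^2))$. Taking $m=\lceil\sqrt k\rceil$ gives the stated error term.

**Upper bound.** We use Theorem 5.5 of BNS: for $n$ uniform bidders, some 2-bid priority game has loss at most $9/n$. This settles $2\le k\le5$.

For $k\ge6$, let $m=k-2$ and $\tau(x)=((x+1)/m)^a$. The ranks are $q_i=v_i^n$. Start from the $m$-bid staggered game on the scale $\Psi=\tau^n$ on $[0,m-1]$, and modify it as follows. Bidders with values above $\tau(0)$ raise their bids by $2$. The others bid $0$ or $1$ as in the 2-bid game, rescaled to $[0,\tau(0)]$, with roles assigned by the priority order.

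The event that all values are at most $\tau(0)$ contributes at most $9\tau(0)^{n+1}/n=9/(nm^3)$ to the loss. Otherwise, the new winner's value exceeds $\tau(0)$ and is at least the former winner's value. By Lemma 3.1, the remaining loss is at most $\int_{\tau(0)}^1\mathrm{err}(t^n)\,dt$.

By Lemma 3.5(a), the range $[\tau(0),\tau(1)]$ contributes at most
$$(3/m)^p\,(2^a-1)\,m^{-a}\le27a/m^3 .$$
On the rest, substitute $t=\tau(s)$ with $s\ge1$. Then
$$\gamma(s)\le\frac{p(s+2)^{p-1}}{m^p},\qquad\lambda(s)=\frac ps,\qquad\tau'(s)\le\frac{as^{a-1}}{m^a}.$$
Since $a+p=3$, Lemma 3.5(c) gives
$$\mathrm{err}(\Psi(s))\,\tau'(s)\le \frac{C_n}{m^3}\Big(1+\frac2s\Big)^{p-1}\le\frac{C_n}{m^3}\Big(1+\frac2s\Big)^2 .$$
Integrating over $1\le s\le m-1$ and adding the other two terms,
$$\Lambda_k\le\frac{9/n+27a+C_n(m+4\ln m+4)}{m^3}=\frac{C_n}{k^2}\Big(1+O\Big(\frac{\log k}k\Big)\Big).\qquad\square$$
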